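# Gale Duality, Elliptic Curves, and the Limits of the Eisenbud–Popescu Syzygies

Claude

*Autonomous unpublished manuscript*

How far does the known failure of the Minimal Resolution Conjecture extend? The counterexamples of Eisenbud–Popescu [1999], and the later ones of Eisenbud–Popescu–Schreyer–Walter [2002], all come from one betti number that is larger than predicted. Their construction stops at about $r+\sqrt{2r}$ points in $\mathbf P^r$. In this paper we show that the betti number itself vanishes from $r+2\sqrt{r+1}$ points on. We also show that, in most of their range, it vanishes for the general Artinian algebra with the corresponding Hilbert function.

We first recall what is known. Let $k$ be an infinite field, and let $\Gamma\subset\mathbf P^r_k$ be a general set of
$$\gamma=r+s+2\le\binom{r+2}{2}$$
points, with $s\ge0$. Set $S=k[x_0,\dots,x_r]$, and write the terms of the minimal free resolution of the ideal $I_\Gamma$ as $F_i=\bigoplus_jS(-j)^{\beta_{ij}}$. Only the numbers $\beta_{i,i+2}$ and $\beta_{i,i+3}$ can be nonzero. In this range the conjecture of Lorenzini [1993] reads as follows.

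**Minimal Resolution Conjecture.** *For every $i$ we have $\beta_{i,i+3}\,\beta_{i+1,i+3}=0$.*

Green–Lazarsfeld [1988] proved that $\beta_{i,i+3}=0$ for $i\le r-s-2$, using only linearly general position. The first number left undecided is
$$b(r,s):=\beta_{r-s-1,\,r-s+2}.$$
The conjecture predicts that $b(r,s)=0$ for $r\le s^2-2$. Eisenbud and Popescu showed that $b(r,s)\neq0$ when the number of points is
$$\gamma(r)=r+\left\lfloor\frac{3+\sqrt{8r+1}}2\right\rfloor ,$$
and so disproved the conjecture for all $r\ge6$, $r\ne9$. With Schreyer and Walter they extended the failure to $r+2+\sqrt{r+2}\le\gamma\le\gamma(r)$ and to 21 points in $\mathbf P^{15}$, again by bounding $b(r,s)$ from below.

These results leave room for $b(r,s)$ to give a counterexample for every $\gamma$ between $\gamma(r)$ and $2r+1$. Our main theorem excludes all but about $(2-\sqrt2)\sqrt r$ of these values.

**Theorem 0.1.** *Let $\Gamma$ be a general set of $\gamma=r+s+2$ points in $\mathbf P^r_k$, where $3\le s\le r$ and $k$ has any characteristic. Set*
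$$e=\left\lfloor\frac{(s+2)^2}{4(r+1)}\right\rfloor .$$
*Then $\beta_{i,i+3}=0$ for all $i\le r-s-2+e$. In particular,*
$$b(r,s)=0\qquad\text{whenever}\qquad \gamma\ge r+2\sqrt{r+1}.$$

Thus the last $\gamma\le 2r+1$ at which the Eisenbud–Popescu betti number is nonzero satisfies
$$\gamma(r)\le\gamma<r+2\sqrt{r+1}.$$
For $r=6,7,8,10,11,15$ it is therefore exactly $\gamma(r)$. More generally, the resolution stays linear for $e$ steps beyond the Green–Lazarsfeld bound, and this is best possible up to a factor of 4 and rounding (see §5).

The optimal statement would be that $b(r,s)=0$ for all $\gamma>\gamma(r)$, which amounts to replacing the constant 2 by $\sqrt2$. We have not proved this. Nor do we decide the conjecture in $\mathbf P^9$.

Eisenbud and Popescu remark that no counterexample is known to the analogous conjecture for ideals generated by general forms of one degree and all forms of the next. Our method applies to these ideals too. The Artinian reduction of $S/I_\Gamma$ has Hilbert function $(1,r,s+1)$, so the ideals to compare with $I_\Gamma$ are the following.

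**Theorem 0.2.** *Let $3\le s<r$. Let $J\subset k[x_1,\dots,x_r]$ be generated by all cubics and a general space of quadrics of codimension $s+1$.*

*a) If $r\le s(s-1)$, then $\beta_{r-s-1,\,r-s+2}(J)=0$.*

*b) If $r\ge s(2s-3)$ and $\operatorname{char}k=0$, then $J$ satisfies the Minimal Resolution Conjecture.*

For $\binom{s+1}2\le r\le s(s-1)$ we have $b(r,s)\ne0$ by Eisenbud–Popescu–Schreyer–Walter [2002]. This range contains the example of $\gamma(r)$ points for every $r\ge15$. By part a), the betti number of the points then exceeds a value that is actually attained by an algebra with the same Hilbert function as their Artinian reduction.

Here is the plan of the proof of Theorem 0.1. The linear forms on $\Gamma$ and on its Gale transform give orthogonal subspaces $V,W\subset k^\gamma$, and the numbers $\beta_{i,i+3}$ depend only on this pair (§1). We enlarge the problem to orthogonal pairs whose dimensions add up to less than the number of points. Projecting $V$ and $W$ simultaneously from one point increases this deficit by one, and vanishing can be checked after projection (§2).

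We then move the points onto an elliptic curve. The deficit lets us prescribe the kernel bundle of the resulting map to projective space. We choose a bundle that splits into line bundles of equal degree on an étale cover, so that its exterior powers are easy to control (§3). The same bundles give Theorem 0.2 (§4). The arithmetic is done in §5.

As an illustration, take 14 points in $\mathbf P^8$, one more than in Schreyer's counterexample. Here $s=4$. The conjecture predicts the following diagram for $S/I_\Gamma$, in which the box marks $b(8,4)$:
$$
\begin{array}{c|ccccccccc}
0&1&-&-&-&-&-&-&-&-\\
1&-&31&128&238&224&70&-&-&-\\
2&-&-&-&-&\boxed{0}&64&77&32&5
\end{array}
$$
The Gale transform lies in $\mathbf P^4$. After two projections we have 12 points, mapped both to $\mathbf P^6$ and to $\mathbf P^2$. We put them on an elliptic curve, mapped to $\mathbf P^6$ with degree 9 and to $\mathbf P^2$ by a line bundle $B$ of degree 3. The kernel bundle $M$ of the first map has rank 6 and degree $-9$. The boxed entry vanishes if
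$$H^0(M)=H^0(\wedge^2M\otimes B)=0 .$$
For our choice of $M$, these bundles split on a 6-sheeted cover into line bundles of degree $-9$ and degree $0$ respectively. For general $B$ none of the summands is trivial, and the vanishing follows.

The tools have several sources. The description of the resolution by the Gale transform is that of Eisenbud–Popescu [1999], who also specialize points to curves. Orthogonal linear series on a curve go back to Goppa [1984], and projection of syzygies to Ehbauer [1994] and Aprodu [2002]. Exterior powers of kernel bundles were applied to general points on curves by Farkas–Mustață–Popa [2003], and by Farkas–Larson [2022], who use elliptic curves. The bundles of §3 are those studied by Oda [1971].

## §1. The Gale transform and orthogonal pairs

All our assertions say that certain open subsets of rational varieties are nonempty, so we may take $k$ algebraically closed.

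Give $k^N$ its standard bilinear form, and let $\xi_1,\dots,\xi_N$ be the coordinate functionals.

*Definition.* Let $v+w\le N$. An *orthogonal pair of type $(N;v,w)$* is a pair of subspaces $V,W\subset k^N$ of dimensions $v,w$ with $W\subset V^\perp$.

The pairs of a given type form a Grassmann bundle over a Grassmannian. This variety is irreducible, so we may speak of the general pair.

Write $\iota_i:\wedge^pV\to\wedge^{p-1}V$ for contraction with $\xi_i$. We regard an element $\phi\in\wedge^pV\otimes k^N$ as an $N$-tuple $(\phi_1,\dots,\phi_N)$ of elements of $\wedge^pV$, and set
$$K_p(V,W)=\{\phi\in\wedge^pV\otimes W\ :\ \iota_i\phi_i=0\text{ for all }i\}.$$
Thus $K_0(V,W)=W$.

**Lemma 1.1.** *The condition $K_p(V,W)=0$ is open among pairs of a given type, and it implies $K_{p+1}(V,W)=0$.*

*Proof.* The spaces $K_p(V,W)$ are the kernels on the fibers of a map of vector bundles, which gives openness. Contractions anticommute, so applying $\iota_l$ to every component maps $K_{p+1}(V,W)$ into $K_p(V,W)$. The $\xi_l$ span $V^*$, so an element of $\wedge^{p+1}V\otimes W$ killed by every $\iota_l$ is zero. ∎

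Now let $\Gamma\subset\mathbf P^r$ be a set of $\gamma=r+s+2$ points that spans $\mathbf P^r$ and imposes independent conditions on quadrics. Choosing coordinates for the points embeds $V=S_1$ in $k^\gamma$. The space $W=V^\perp$ is the linear series defining the Gale transform. A general $\Gamma$, with general choices of coordinates, gives a general pair of type $(\gamma;r+1,s+1)$.

Let $S_\Gamma=S/I_\Gamma$, and let $\omega=\operatorname{Ext}^r_S(S_\Gamma,S(-r-1))$ be its canonical module. We use the standard identification $\omega_{-d}=H^1(\mathcal I_\Gamma(d))^*$; see Eisenbud–Popescu [1999, §1]. It gives
$$\omega_d=0\ \ (d\le-2),\qquad \omega_{-1}=W,\qquad \omega_0=(1,\dots,1)^\perp,\qquad \omega_d=k^\gamma\ \ (d\ge1),\tag{1}$$
where $V$ acts by coordinatewise multiplication. Since the resolutions of $\omega$ and $S_\Gamma$ are dual,
$$\dim\operatorname{Tor}_p^S(\omega,k)_d=\dim\operatorname{Tor}^S_{r-p}(S_\Gamma,k)_{r+1-d}.\tag{2}$$

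**Proposition 1.2.** *For $0\le p\le r-1$ we have $\beta_{r-p-1,\,r-p+2}=\dim K_p(V,W)$.*

*Proof.* By (2), the left side is $\dim\operatorname{Tor}_p^S(\omega,k)_{p-1}$. As $\omega_{-2}=0$, this Tor is the kernel of the Koszul map
$$\wedge^pV\otimes W\longrightarrow\wedge^{p-1}V\otimes\omega_0\subset\wedge^{p-1}V\otimes k^\gamma .$$
By (1), this map sends $\phi$ to $(\iota_1\phi_1,\dots,\iota_\gamma\phi_\gamma)$. ∎

## §2. Projecting from a point

**Proposition 2.1.** *Let $p,v,w\ge1$ and $v+w\le N$. If $K_{p-1}$ vanishes for the general pair of type $(N-1;v-1,w-1)$, then $K_p$ vanishes for the general pair of type $(N;v,w)$.*

*Proof.* For a pair $(V,W)$ of type $(N;v,w)$, put
$$V_l=V\cap\ker\xi_l,\qquad W_l=W\cap\ker\xi_l .$$
These are orthogonal subspaces of $\ker\xi_l=k^{N-1}$. Let $\mathcal U_l$ be the open set of pairs for which $V_l\ne V$, $W_l\ne W$ and $K_{p-1}(V_l,W_l)=0$.

We claim that $\mathcal U_l$ is nonempty. By symmetry we may take $l=N$. Choose a pair $(V',W')$ of type $(N-1;v-1,w-1)$ with $K_{p-1}(V',W')=0$. In $k^{N-1}$ we have
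$$\dim W'^\perp=N-w>v-1=\dim V' .$$
So there is a vector $a\in W'^\perp$ outside $V'$, and hence a vector $b\in V'^\perp$ with $a\cdot b=-1$. The spaces
$$V=V'\oplus k\,(a,1),\qquad W=W'\oplus k\,(b,1)$$
are orthogonal, and $(V_N,W_N)=(V',W')$. This proves the claim.

By irreducibility, the general pair lies in every $\mathcal U_l$. For such a pair take $\phi\in K_p(V,W)$, fix $l$, and set
$$\psi=(\iota_l\phi_1,\dots,\iota_l\phi_N)\in\wedge^{p-1}V\otimes W.$$
The $l$-th component of $\psi$ is zero, and every component lies in $\wedge^{p-1}V_l$. Therefore $\psi\in\wedge^{p-1}V_l\otimes W_l$. Moreover
$$\iota_i\psi_i=-\iota_l\iota_i\phi_i=0\quad\text{for all }i.$$
Thus $\psi\in K_{p-1}(V_l,W_l)=0$. Since this holds for every $l$, we get $\phi=0$. ∎

Projecting until $W$ is zero recovers the Green–Lazarsfeld bound for general points.

**Corollary 2.2.** *For the general pair of type $(N;v,w)$ we have $K_p(V,W)=0$ whenever $p\ge w$.*

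*Proof.* If $p>v$ there is nothing to prove. Otherwise apply Proposition 2.1 a total of $w$ times. ∎

To do better, we shall stop projecting about halfway.

## §3. Orthogonal pairs on elliptic curves

**Lemma 3.1.** *Let $d>m\ge1$. There are an elliptic curve $C$ and a globally generated bundle $E$ on $C$, of rank $m$ and degree $d$, such that for $1\le q\le m$:*

*a) $H^0(\wedge^qE^*)=0$.*

*b) If $B$ is a general line bundle of degree $w$, then $H^0(\wedge^qE^*\otimes B)=0$ when $mw\le qd$, and $H^1(\wedge^qE^*\otimes B)=0$ when $mw\ge qd$.*

*Proof.* Choose an elliptic curve $C'$ with a subgroup $G$ consisting of $m$ points. (In positive characteristic, take $C'$ ordinary.) Let $\pi:C'\to C=C'/G$ be the étale quotient. Let $A$ be a line bundle of degree $d$ on $C'$, and put $E=\pi_*A$.

The bundle $E$ has rank $m$ and degree $\chi(E)=\chi(A)=d$. For every $c\in C$ we have
$$H^1(E(-c))=H^1(A(-\pi^*c))=0,$$
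because $d>m$. So $E$ is globally generated.

Since $\pi^*E=\bigoplus_{g\in G}g^*A$, the bundle $\pi^*\wedge^qE^*$ is a sum of line bundles of degree $-qd$. Pullback is injective on sections, which proves a).

Likewise, $\pi^*(\wedge^qE^*\otimes B)$ is a sum of line bundles of degree $mw-qd$. The map $\pi^*$ on Picard groups has finite kernel, so for general $B$ none of these line bundles is trivial. This gives the assertion about $H^0$. The same argument for the dual bundle, with Serre duality, gives the assertion about $H^1$. ∎

**Theorem 3.2.** *Let $w\ge1$, $v+w\le N$ and $2\le p\le v-1$. If*
$$p\,(N-w)\ge w\,(v-1),$$
*then $K_p(V,W)=0$ for the general pair of type $(N;v,w)$.*

*Proof.* By Lemma 1.1 it suffices to construct one pair with this property.

Take $C$ and $E$ as in Lemma 3.1, with $m=v-1$ and $d=N-w>m$. Put $M=E^*$ and $L=\det E$. The $m\times(m+1)$ matrices of rank less than $m$ have codimension 2, so $v=m+1$ general sections generate $E$ at every point of $C$. Dualizing, we obtain an exact sequence
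$$0\to M\to V\otimes\mathcal O_C\to L\to0,\qquad\dim V=v.\tag{3}$$
As $H^0(M)=0$, the space $V$ injects into $H^0(L)$.

Let $B$ be a general line bundle of degree $w$, and put $W=H^0(B)$, a space of dimension $w$. By Lemma 3.1 and our numerical hypotheses,
$$H^0(\wedge^{p-1}M)=0,\qquad H^0(\wedge^pM\otimes B)=0.\tag{4}$$

The line bundle $L\otimes B$ has degree $N\ge3$, so it is very ample. Choose a reduced divisor $D=c_1+\dots+c_N$ in its linear series, and an isomorphism $L\otimes B\cong\omega_C(D)$. Trivialize the fibers of $L$ and $B$ at each $c_i$ so that the product of the two trivializations is the residue.

Both $L(-D)\cong B^{-1}$ and $B(-D)\cong L^{-1}$ have negative degree. Evaluation on $D$ therefore embeds $V$ and $W$ in $k^N$. They are orthogonal by the residue theorem, so they form a pair of type $(N;v,w)$.

From (3) we get an exact sequence
$$0\to\wedge^pM\otimes B\to\wedge^pV\otimes B\xrightarrow{\ \partial\ }\wedge^{p-1}M\otimes L\otimes B\to0,$$
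where $\partial$ is contraction with the evaluation map $V\otimes\mathcal O_C\to L$. Regard an element $\phi\in K_p(V,W)$ as a section of the middle term. The value of $\partial\phi$ at $c_i$ is $\iota_i\phi_i=0$. Hence $\partial\phi$ comes from a section of
$$\wedge^{p-1}M\otimes L\otimes B(-D)\cong\wedge^{p-1}M.$$
By the first vanishing in (4), $\partial\phi=0$. So $\phi$ is a section of $\wedge^pM\otimes B$, and the second vanishing gives $\phi=0$. ∎

## §4. Ideals of general quadrics and all cubics

In this section we prove Theorem 0.2. Put $R=k[x_1,\dots,x_r]$ and $V=R_1$, and let $W$ be a vector space of dimension $s+1$. A linear map $\sigma:W\to R_2^*$ gives a pairing $V\otimes W\to V^*$, and hence a Koszul complex
$$\wedge^pV\otimes W\xrightarrow{\ \delta_\sigma\ }\wedge^{p-1}V\otimes V^*\xrightarrow{\ \tau\ }\wedge^{p-2}V,\tag{5}$$
where $\tau$ is contraction.

When $\sigma$ identifies $W$ with $J_2^\perp$, the complex (5) is dual to the degree $r-p+2$ strand of the Koszul complex of $R/J$. In that case
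$$\beta_{r-p-1,\,r-p+2}(J)=\dim\ker\delta_\sigma,\qquad
\beta_{r-p,\,r-p+2}(J)=\dim(\ker\tau/\operatorname{im}\delta_\sigma).\tag{6}$$
The map $\tau$ does not depend on $\sigma$. So injectivity of $\delta_\sigma$ and exactness of (5) in the middle are both open conditions on $\sigma$, and for each it suffices to find one example.

**Lemma 4.1.** *Let $N>r$ and $1\le p\le r$. For general $\xi_1,\dots,\xi_N\in V^*$ and $\eta_1,\dots,\eta_N\in W^*$, the map*
$$\epsilon=(\iota_i\otimes\eta_i)_i:\ \wedge^pV\otimes W\longrightarrow\bigoplus_{i=1}^N\wedge^{p-1}(\ker\xi_i)$$
*is injective if $pN\ge r(s+1)$, and surjective if $pN\le r(s+1)$.*

*Proof.* Take $C$ and $E$ as in Lemma 3.1, with $m=r$ and $d=N$. Let $B$ be general of degree $s+1$, and identify $W$ with $H^0(B)$. A general choice of $r$ sections of $E$ presents $E^*$ as a subsheaf of $V\otimes\mathcal O_C$ of colength $N$.

The Quot scheme of all subsheaves $F\subset V\otimes\mathcal O_C$ of colength $N$ is irreducible. By semicontinuity, the vanishings of Lemma 3.1 b) hold for $\wedge^pF\otimes B$ when $F$ is general. A general $F$ is the kernel of a map
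$$V\otimes\mathcal O_C\to\bigoplus_{i=1}^N k(c_i)$$
given by nonzero functionals $\xi_i$ at distinct points $c_i$.

Near $c_i$, the sheaf $F$ has a basis $ze_1,e_2,\dots,e_r$, where $z$ is a local parameter and $e_2,\dots,e_r$ span $\ker\xi_i$. So the contractions give an exact sequence
$$0\to\wedge^pF\to\wedge^pV\otimes\mathcal O_C\to\bigoplus_i\wedge^{p-1}(\ker\xi_i)\otimes k(c_i)\to0 .$$
Tensor with $B$ and take cohomology. This proves the lemma when $\eta_i$ is evaluation at $c_i$, and the general case follows by openness. ∎

Fix general $\xi_i$ and $\eta_i$. The $\xi_i$ embed $V$ in $k^N$ as a general subspace, and $V^\perp$ is the kernel of the resulting surjection $k^N\to V^*$. Define $\sigma$ by
$$\sigma(f)(ab)=\sum_i\eta_i(f)\,\xi_i(a)\,\xi_i(b)\qquad(f\in W,\ a,b\in V).$$
Then $\delta_\sigma=\rho\circ\epsilon$, where
$$\rho:\bigoplus_i\wedge^{p-1}(\ker\xi_i)\to\ker\tau,\qquad(\psi_i)\mapsto\sum_i\psi_i\otimes\xi_i .$$
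The kernel of $\rho$ is $K_{p-1}(V,V^\perp)$, directly from the definition.

*Proof of Theorem 0.2 a).* Let $2\le p\le r$, and take $N=r+p-1$. Then $\dim V^\perp=p-1$, so $\rho$ is injective by Corollary 2.2. With Lemma 4.1 we find that
$$\delta_\sigma\ \text{is injective for general }\sigma\quad\text{if}\quad p(p-1)\ge(s+1-p)\,r.\tag{7}$$
Now set $p=s$ and use (6). ∎

For part b) we need the effective gonality theorem of Rathmann [2016]:

*Let $X\subset\mathbf P^r_{\mathbf C}$ be a smooth curve of genus $g\ge2$ and gonality $c$, embedded by a complete linear series of degree at least $4g-3$. Then $\operatorname{Tor}_q^S(S_X,\mathbf C)_{q+1}=0$ for $q\ge r-c+1$.*

*Proof of Theorem 0.2 b).* We may take $k=\mathbf C$. Applying (7) for every $p\ge s+1$ gives
$$\beta_{i,i+3}(J)=0\quad\text{for }i\le r-s-2.$$
It is therefore enough to show that $\beta_{r-s,\,r-s+2}(J)=0$. Indeed, the linear strand then ends, so that $\beta_{i+1,i+3}(J)=0$ for all $i\ge r-s-1$.

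Put $p=s$, $g=2s-3$ and $N=r+g$. The hypothesis $r\ge sg$ says that $pN\le r(s+1)$. So $\epsilon$ is surjective, and by (6) it remains to prove that $\rho$ is surjective.

A general curve of genus $g$ has gonality $s$. Embed it in $\mathbf P^r$ by a complete series of degree $N\ge4g$. It is arithmetically Cohen–Macaulay and nonspecial. Its general hyperplane section thus consists of $N$ points that impose independent conditions on quadrics and have the same betti numbers as the curve.

Let $\Delta\subset\mathbf P^{r-1}$ be the general set of points given by the $\xi_i$. By Rathmann's theorem and semicontinuity,
$$\operatorname{Tor}^R_{r-s+1}(R/I_\Delta,k)_{r-s+2}=0.$$
Let $\omega$ be the canonical module of $\Delta$. By (2), with $r-1$ in place of $r$, the following Koszul complex is exact in the middle:
$$\wedge^{s-1}V\otimes V^\perp\to\wedge^{s-2}V\otimes\omega_0\to\wedge^{s-3}V\otimes\omega_1.\tag{8}$$

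Write an element of $\ker\tau$ as $\sum_i\zeta_i\otimes\xi_i$ with $\zeta_i\in\wedge^{s-1}V$. Then $\sum_i\iota_i\zeta_i=0$, so by (1) the tuple $(\iota_i\zeta_i)_i$ lies in the middle term of (8). It is a cycle because $\iota_i^2=0$. Hence there is $\phi\in\wedge^{s-1}V\otimes V^\perp$ with $\iota_i\phi_i=\iota_i\zeta_i$ for all $i$.

Now $\zeta_i-\phi_i\in\wedge^{s-1}(\ker\xi_i)$, and $\sum_i\phi_i\otimes\xi_i=0$. So $\rho$ maps $(\zeta_i-\phi_i)_i$ to the given element. ∎

## §5. Numerology, and the range of the Eisenbud–Popescu syzygies

We return to $\gamma=r+s+2$ general points in $\mathbf P^r$. Combining §2 and §3 gives the following criterion.

**Proposition 5.1.** *Let $e\ge1$ and $p=s+1-e\le r$. Suppose that there is an integer $t$ with*
$$0\le t\le p-2\qquad\text{and}\qquad e\,(r+1)\le(t+1)(s+1-t).$$
*Then $\beta_{i,i+3}=0$ for all $i\le r-s-2+e$.*

*Proof.* By Lemma 1.1 and Proposition 1.2, it suffices to show that $K_p=0$ for the general pair of type $(\gamma;r+1,s+1)$. Apply Proposition 2.1 a total of $t$ times. This reduces the problem to the vanishing of $K_{p-t}$ for the general pair of type
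$$(N;v,w)=(\gamma-t;\ r+1-t,\ s+1-t).$$
Here $2\le p-t\le v-1$ and $N-w=r+1$. So Theorem 3.2 applies if
$$(s+1-t-e)(r+1)\ge(s+1-t)(r-t).$$
This is a rearrangement of the assumed inequality. ∎

*Proof of Theorem 0.1.* If $e=0$, use Corollary 2.2 and Proposition 1.2.

If $e\ge1$, take $t=\lfloor s/2\rfloor$. Then
$$(t+1)(s+1-t)=\left\lfloor\frac{(s+2)^2}4\right\rfloor\ge e\,(r+1).$$
It remains to check that $t\le p-2$, that is, $e\le\lceil s/2\rceil-1$. Since $r\ge s$, we have
$$4e\le\frac{(s+2)^2}{s+1}<s+4,$$
so $e\le\lfloor(s+3)/4\rfloor$. For $s=3,4,5,6$ this bound equals $\lceil s/2\rceil-1$. For $s\ge7$ we have $(s+3)/4\le s/2-1$. Thus Proposition 5.1 applies.

Finally, $e\ge1$ exactly when $\gamma-r=s+2\ge2\sqrt{r+1}$, which gives the assertion about $b(r,s)$. ∎

We close by comparing this with the conjecture. For $p=s+1-e$, the lower bound given by the Hilbert function (Eisenbud–Popescu [1999, §5]) is
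$$\beta_{r-p-1,\,r-p+2}\ \ge\ \gamma\binom rp-(r+1-p)\binom{r+2}p\ =\ \binom rp\,\frac{e\gamma-s(s+1)}{r+2-p}.$$
So the resolution can stay linear for at most
$$e^*=\left\lfloor\frac{s(s+1)}{\gamma}\right\rfloor$$
steps beyond the Green–Lazarsfeld bound. The conjecture predicts exactly $e^*$ steps, and the examples of Eisenbud and Popescu show that there can be fewer. Since
$$\frac{(s+2)^2}{r+1}>\frac{s(s+1)}{\gamma},$$
Theorem 0.1 shows that for $3\le s\le r$ there are always at least $\lfloor e^*/4\rfloor$.
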